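\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\fw{\mathop{\mathrm{fw}}}
\newcommand\cyl{{\mathcal C}}

\begin{document}

\title{Face-width four forces a $K_6$-minor\\ on every orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph embedded with face-width at least four in an orientable surface of positive genus has a $K_6$-minor. The bound is best possible. This settles the orientable case of a conjecture of Krakovski and Mohar.
\end{abstract}

\section{Introduction}

Let $G$ be a graph embedded in a closed surface $\Sigma$ other than the sphere. Its \emph{face-width} $\fw(G)$ is the least number of points that $G$ shares with a non-contractible closed curve. Other terminology follows \cite{MT}.

By a theorem of Robertson and Seymour \cite{RS}, there is a least integer $c_\Sigma$ such that $\fw(G)\ge c_\Sigma$ forces a $K_6$-minor. Krakovski and Mohar \cite{KM} proved that $c_\Sigma\le 7$ for all $\Sigma$. They noted that $c_\Sigma\ge4$ for all $\Sigma$ (compare the apex graphs in \cite{Mo}), and conjectured that equality always holds. They verified this for the projective plane by going through the list of minor-minimal embeddings. For triangulations of several surfaces of small genus, face-width four suffices by \cite{KMN,MN,MNOS}. We prove the conjecture for all orientable surfaces.

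\begin{theorem}\label{main}
Let $G$ be embedded in an orientable surface of positive genus. If $\fw(G)\ge4$, then $G$ has a $K_6$-minor.
\end{theorem}

Thus $c_\Sigma=4$ whenever $\Sigma$ is orientable. We do not settle the conjecture for non-orientable surfaces of genus at least two. Orientability is used in Lemma~\ref{links} and in the construction of Section~\ref{sec:oct}.

As in \cite{KM}, we build cycles along a shortest non-contractible face-chain and join them through the rest of the surface. With face-width four there is only room for a thin cylinder, which carries an octahedron minor. We choose the chain extremally, so that faces outside the cylinder can meet its two boundary cycles only in opposite positions. A $K_6$-minor is then found either by combining several bridges of these cycles or by splitting a single bridge in two. We also use the description of rooted $K_4$-minors by Fabila-Monroy and Wood \cite{FW}. The use of rooted $K_4$-minors to find $K_6$ goes back to Robertson, Seymour and Thomas \cite{RST}.

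Homology and intersection numbers are taken modulo $2$. For a path $P$, we write $P^\circ$ for $P$ without its ends.

\section{Face-chains}

For the rest of the paper, $G$ is a counterexample to Theorem~\ref{main} with as few edges as possible and no isolated vertices, where loops and parallel edges are allowed. By \cite[Section~5.5]{MT}, $G$ is simple and 3-connected, its faces are bounded by cycles, and two faces that meet have just a vertex or just an edge in common. We identify faces with their boundary cycles.

A \emph{face-chain}, or \emph{chain}, of length $k$ is a sequence $z_0,M_1,z_1,\dots,M_k,z_k$ in which $z_{i-1}$ and $z_i$ are vertices of the face $M_i$. We regard it as a curve, and allow an edge to take the place of a face. The hypothesis on $G$ says:
\begin{equation}\label{three}
\text{every closed chain of length at most three is contractible.}
\end{equation}
In particular, such a chain cannot cross a closed curve exactly once.

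Fix an edge $e=uv$. A \emph{return chain} is a chain of length three from $u$ to $v$ that forms a non-contractible closed curve with $e$.

\begin{lemma}\label{return}
A return chain exists. The first and last faces of every return chain are disjoint, and the closed curve $\gamma$ that it forms with $e$ is not null-homologous.
\end{lemma}

\begin{proof}
By minimality $\fw(G/e)\le3$, which gives a return chain. A common vertex of its first and last faces would express $\gamma$ as a product of two closed chains of length three.

Since $\fw(G-e)\le3$, some non-contractible curve $\delta$ crosses $e$ once, at its midpoint $m$, and otherwise meets $G$ in at most three vertices. Give length $1$ to each segment from a vertex to the centre of a face, and to the four segments from $m$ to $u$, $v$ and the centres of the faces at $e$. Then $\gamma$ and $\delta$ have length at most $8$.

Suppose that they share a vertex or a face. This point and $m$ cut them into arcs $\gamma_1,\gamma_2$ and $\delta_1,\delta_2$. Each curve $\gamma_i\cup\delta_j$ can be shortened by $1$ at $m$, so it is contractible if $|\gamma_i|+|\delta_j|\le8$. Hence the shortest of the four arcs is homotopic to both arcs of the other curve, which is then contractible. This contradiction shows that $\gamma$ and $\delta$ cross exactly once.
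\end{proof}

\section{Links between two faces}

An \emph{$(ab,cd)$-linkage} consists of an $(a,b)$-path and a $(c,d)$-path that are disjoint. A $K_4$-minor is \emph{rooted} at four vertices if they lie in distinct branch sets. We need the following consequence of the main theorem of \cite{FW}.

\begin{theorem}[\cite{FW}]\label{rooted}
Let $p,s,t,t'$ be distinct vertices of a graph $H$, with $tt'\in E(H)$. Suppose that all three pairings of these vertices have linkages, but no $K_4$-minor is rooted at them. Then there are distinct vertices $c,c'\notin\{p,s\}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Each of $p$ and $s$ lies in a component of $H-\{c,c'\}$ containing no other root.
\item[\rm(b)] In every $(st,pt')$-linkage and every $(st',pt)$-linkage, the path ending at $t$ contains $c$ and the path ending at $t'$ contains $c'$.
\end{enumerate}
\end{theorem}

Indeed, of the six classes of obstructions in \cite{FW}, class $\mathcal D$ lacks a linkage, and classes $\mathcal B,\mathcal C,\mathcal F$ have no adjacent roots. In classes $\mathcal A$ and $\mathcal E$, take the two common neighbours of the roots of degree two. Property (b) holds in class $\mathcal E$ because the remaining web lacks one of the two linkages between $\{c,c'\}$ and $\{t,t'\}$.

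Let $A$ and $B$ be disjoint faces of $G$. A \emph{link} is a face that meets both. We view it as an arc from the centre of $A$ to the centre of $B$.

\begin{lemma}\label{links}
Let $\lambda_0,\lambda_1,\lambda_2$ be links, and suppose that some link other than $\lambda_0$ is homotopic to $\lambda_0$. Then the closed curves $\lambda_0\cup\lambda_1$ and $\lambda_0\cup\lambda_2$ have even intersection number.
\end{lemma}

\begin{proof}
By \eqref{three}, links with a common vertex are homotopic. Homotopic links bound a disk, so the homotopy classes of links occupy disjoint intervals of $A$ and of $B$. Order the classes around $A$, and in the opposite sense around $B$, starting with the class $C_0$ of $\lambda_0$. Each class $C$ is bordered by a first and a last $(A,B)$-path. By orientability, these are the same whether seen from $A$ or from $B$. Their interiors $C^-$ and $C^+$ are nonempty, since both faces at an edge from $A$ to $B$ belong to one class.

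If the intersection number is odd, the two orders differ. Let $C_0,C_1,\dots$ be the order at $A$, and let $j$ be least such that $C_0,\dots,C_j$ are ordered differently at $B$. Among these classes, $C_j$ comes between $C_{i-1}$ and $C_i$ at $B$, for some $1\le i<j$. Let $a$ be the subpath of $A$ from the first vertex of $C_0$ to the last vertex of $C_j$. From now on we disregard all later classes.

Following the faces that meet $a$ from one class to the next gives walks $\alpha_1,\alpha_2,\alpha_3$ in $G-a-B$. Following the faces that meet $B$ gives walks $\beta_1,\beta_2,\beta_3$. Each walk contains the two paths that it joins:
\[
\begin{array}{lll}
\alpha_1:\ C_{i-1}^+\to C_i^-,\quad & \alpha_2:\ C_j^+\to C_0^-,\quad & \alpha_3:\ C_{j-1}^+\to C_j^-,\\[1mm]
\beta_1:\ C_i^-\to C_j^+, & \beta_2:\ C_0^-\to C_{j-1}^+, & \beta_3:\ C_j^-\to C_{i-1}^+.
\end{array}
\]
In the order $\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3$ they trace one closed walk, with the faces being followed always on the same side. The walks $\alpha_k$ are pairwise disjoint. Otherwise a closed chain of length at most three through $A$ would cross the union of two links exactly once. Likewise the walks $\beta_k$ are pairwise disjoint.

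Put $s=C_{i-1}^+$ and $p=C_0^-$. Let $t$ consist of $C_{j-1}^+$ and the subpath of $B$ from the first vertex of $C_i$ to the last vertex of $C_{j-1}$. Let $t'$ consist of $C_j^-$ and the subpath of $B$ from the first vertex of $C_j$ to just before $t$. Let $b=B-t-t'$. Each of $p,s,t,t'$ is connected and adjacent to both $a$ and $b$.

Between two links of $C_0$ there is an $(a,b)$-path, whose interior is separated from $p,s,t,t'$ by $a\cup b$. Let $H$ be obtained from $G-a-b$ by contracting $p,s,t,t'$. A $K_4$-minor of $H$ rooted at these four vertices would give a $K_6$-minor of $G$, so there is none. The pairs $(\alpha_1,\alpha_2)$, $(\beta_3,\beta_2)$ and $(\alpha_1\cup\beta_1\cup\alpha_2,\,tt')$ provide all three linkages. Take $c,c'$ from Theorem~\ref{rooted}. Then $c\in(\alpha_1\cap\beta_2)\cup\{t\}$ and $c'\in(\alpha_2\cap\beta_3)\cup\{t'\}$.

If $c=t$, then $\alpha_1\cup\beta_1$ avoids $c$ and $c'$. It joins $s$ to $t'$ if $c'\ne t'$, and together with $\alpha_2$ it joins $s$ to $p$ if $c'=t'$. Both contradict (a). So $c\ne t$, and similarly $c'\ne t'$. Let $H_p,H_s,H_t$ be the components of $H-\{c,c'\}$ containing $p,s,t$.

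The walk $\alpha_1$ first reaches $c$ from $H_s$ and last leaves it into $H_t$. These two edges delimit an interval of the rotation at $c$ that contains every face at $c$ meeting $a$ and no face meeting $B$. This is because two faces at $c$ that meet $a$ bound a disk together with $A$. In the same way, $\beta_2$ arrives from $H_p$, leaves into $H_t$, and delimits the faces at $c$ that meet $B$. Since the surface is orientable, the rotation at $c$ reads
\[
H_s,\ (\text{faces meeting }a),\ H_t,\ \dots,\ H_p,\ (\text{faces meeting }B),\ H_t,\ \dots
\]
The first dotted sector contains a face with exactly one of its two edges at $c$ leading into $H_p$. The second contains such a face for $H_s$. Both faces avoid $a\cup B$, so both contain $c'$. They have two common vertices but no common edge at $c$, a contradiction.
\end{proof}

\section{An octahedron on a cylinder}\label{sec:oct}

Traverse $e$ from $v$ to $u$. The faces at $u$, and those at $v$, are ordered from right to left, starting with the face to the right of $e$. Choose a return chain
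\[
u,\ F_2,\ y_1,\ F_0,\ y_2,\ F_1,\ v
\]
as follows.
\begin{itemize}
\item[(R1)] A return chain whose first face is $F_2$ or to its right, and whose last face is $F_1$ or to its right, has first face $F_2$ and last face $F_1$.
\item[(R2)] No return chain with these first and last faces first departs from the chosen one to the right.
\end{itemize}

Throughout, $\{i,j,k\}=\{0,1,2\}$. By (R2), $F_2\cap F_0$ is either $y_1$ or an edge with right end $y_1$. Let $x_1$ be $y_1$ in the first case and the left end of this edge in the second. Define $x_2$ from $F_0\cap F_1$ in the same way. Let $L_2$, $L_0$ and $L_1$ be the left sides of $F_2$, $F_0$ and $F_1$, running from $u$ to $x_1$, from $x_1$ to $x_2$, and from $x_2$ to $v$. With $e$ they form a cycle $Q$, which is not null-homologous by Lemma~\ref{return}.

Put $x_0=y_0=\{u,v\}$. The \emph{inner faces at $y_i$} are $F_j$, $F_k$ and the faces at $y_i$ that lie between them on the right.

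\begin{lemma}\label{cylinder}
There is a cycle $W$, disjoint from $Q$, such that $Q$ and $W$ bound a cylinder $\cyl$ containing all inner faces. The cycle $W$ is partitioned into consecutive paths $\rho_0,r_2,\rho_1,r_0,\rho_2,r_1$, where the $\rho_i$ may be empty, with the following properties. Put $D_i=r_j\cup\rho_i\cup r_k$.
\begin{enumerate}
\item[\rm(a)] Every vertex of $D_i$ lies on an inner face at $y_i$.
\item[\rm(b)] Each $r_i$ is a nonempty subpath of $F_i$ or a single vertex.
\item[\rm(c)] Contractions inside $\cyl$ make each $r_i$ adjacent to both ends of $L_i$. If a vertex of $r_2$ lies on no inner face at $u$, then $r_2$ can be made adjacent to $v$ as well. The same holds with $r_1,v,u$ in place of $r_2,u,v$, and these two exceptions do not occur together.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side $R_i$ of $F_i$ is not a single edge, since the face beyond it would contradict (R1) or (R2).

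Let $\Phi$ be an inner face at a vertex $y$ of $y_i$, other than $F_0,F_1,F_2$. We claim that $\Phi$ contains no vertex $z$ of $Q\cup\{y_1,y_2\}$ outside $y_i$. If $y$ and $z$ lie on the same $F_h$, then $\Phi\cap F_h$ is an edge, which would be $R_h$. Otherwise the step $y,\Phi,z$ can be closed along the chosen chain to violate \eqref{three}, or it completes a return chain that violates (R1) or (R2).

Next, suppose that inner faces at $y_i$ and $y_j$ share a vertex outside $Q\cup\{y_1,y_2\}$. The resulting chain from $y_i$ to $y_j$ is homotopic to the passage through $F_k$, with $e$ regarded as a point. Indeed, closing it through $F_k$ gives a chain of length three, unless $e$ is needed as well. In that case a non-contractible curve would be a return chain violating (R1) or (R2). By \eqref{three}, two inner faces at the same $y_i$ also meet only contractibly.

Lift $Q$ to a line in the universal cover. For the $n$th lift of one of $y_0,y_1,y_2$ along this line, take the union of its inner faces and fill in any holes. This is a disk whose right boundary is a path $P_n$ between the two neighbouring lifts. By the previous paragraph, two paths $P_n^\circ$, including those along other lifts of $Q$, meet only if they are consecutive. By planarity, the vertices of $P_n^\circ$ on $P_{n-1}$ precede those on $P_{n+1}$.

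Consecutive paths share a lift of some $R_k^\circ$. If they share nothing else, let $r_k=R_k^\circ$. Otherwise let $r_k$ be their outermost common vertex, at which they cut off a disk containing $R_k^\circ$. The right boundary of the union of all these disks projects to the required cycle $W$, and (a) and (b) follow.

For (c), use $R_k^\circ$, together with a path to $r_k$ inside the disk cut off at $r_k$ if there is one. A vertex of $r_2$ that lies on no inner face at $u$ lies on one at $v$, and a side of that face joins it to $v$ inside this disk. If both exceptions occurred, then arcs from $v$ to $r_2$ and from $u$ to $r_1$ in distinct inner faces would cross.
\end{proof}

A \emph{division} of $Q$ is a partition into three paths $Q_i\supseteq x_i$. A division of $W$ is a partition into three paths $W_i\supseteq r_i$. By (c), these six sets form an octahedron minor in which $Q_i$ is opposite $W_i$. We may enlarge them by connected pieces outside $\cyl$.

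\begin{lemma}\label{crit}
Suppose that $Q_i$ is adjacent to $W_i$. Then no connected set $Y$ disjoint from the six sets satisfies either of the following.
\begin{enumerate}
\item[\rm(a)] $Y$ is adjacent to $Q_i$, to $W_i$, and to at least three of the other four sets.
\item[\rm(b)] $Y$ is adjacent to $Q_0,Q_1,Q_2$ and contains a subpath of $W$ between $W_i$ and $W_j$. Here $W_0,W_1,W_2$ partition the rest of $W$.
\end{enumerate}
In both cases $Y$ is assumed to avoid the interior of $\cyl$.
\end{lemma}

\begin{proof}
In (a), the other four sets form a 4-cycle. Contract one of its edges, incident with the set missed by $Y$ if there is one. In (b), merge $W_j$ with $W_k$. Either way we obtain $K_6$.
\end{proof}

A face not contained in $\cyl$ is \emph{outer}. By a \emph{bridge} we mean a bridge of $Q\cup W$ outside $\cyl$. Its attachments on $Q$ are its \emph{feet}, and those on $W$ are its \emph{landings}. It is \emph{main} if it has both.

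The vertices of $Q\cup W$ cut each outer face that they meet into paths. Those lying in a bridge are its \emph{face paths}. The face is regarded as part of the data, so each end of an edge of a bridge on $Q\cup W$ starts exactly two face paths. An outer face or face path is \emph{crossing} if it meets both $Q$ and $W$. Put
\[
E_0=L_0,\quad E_1=L_1\cup e,\quad E_2=L_2\cup e,\qquad
I_0=L_0^\circ,\quad I_1=L_1^\circ\cup\{v\},\quad I_2=L_2^\circ\cup\{u\}.
\]
A path is \emph{short} if it is contained in some $D_i$, some $E_i$, $L_0\cup L_1$ or $L_0\cup L_2$.

\begin{lemma}\label{outer}
\begin{enumerate}
\item[\rm(a)] An arc in an outer face with both ends on a short path bounds, with the subpath between its ends, a disk outside $\cyl$. No edge of a main bridge lies in this disk.
\item[\rm(b)] Every crossing face has a \emph{type} $i$: it meets $Q$ only in $I_i$ and $W$ only in $\rho_i$. It has exactly two crossing paths.
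\end{enumerate}
\end{lemma}

\begin{proof}
(a) Close the arc through inner faces and, if necessary, $e$. The result has length at most three, except on $D_0$, where a non-contractible curve would violate (R1) or (R2). The disk lies outside $\cyl$ because $Q$ and $W$ are non-contractible. A bridge in it attaches to only one of these cycles.

(b) Let an outer face contain $z\in Q$ and $w\in D_i$, and suppose that $z\in F_j\cup F_k$. Close the arc from $z$ to $w$ through an inner face at $y_i$ and through $F_j$ or $F_k$. The resulting curve crosses $\cyl$ once. This contradicts \eqref{three} unless $i=0$ and the curve is a return chain together with $e$. By (R1), its first and last faces are then $F_2$ and $F_1$. This contradicts Lemma~\ref{links}, because the two faces at $e$ are homotopic links between $F_2$ and $F_1$, and $F_0$ is another link. Hence $z\in I_i$.

The sets $I_i$ are disjoint, so the first assertion follows. If the face had more than two crossing paths, one of them would lie in a disk as in (a).
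\end{proof}

In (a) we say that the arc, or a face path parallel to it, \emph{covers} the interior of the subpath. Two such disks containing the same covered vertex are nested. Hence at most one face path of a main bridge covers any given vertex.

The edges of bridges at a short path $Z$ are linearly ordered along $Z$, using the rotation at each vertex. Let $J$ be a main bridge attached to $Z$. Its two \emph{extreme paths at $Z$} are the face path that starts with its first edge, in the face just before that edge, and the face path that starts with its last edge, in the face just after it.

\begin{lemma}\label{extreme}
Let $P$ be the first extreme path of $J$ at $Z$. The following hold, and symmetrically for the last one.
\begin{enumerate}
\item[\rm(a)] $P$ does not end on $Z$.
\item[\rm(b)] If $P$ is crossing, then the other crossing path of its face starts with an earlier edge, at the same set $I_i$ or $\rho_i$.
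\item[\rm(c)] If $P$ ends on a short path $Z'$ of the same cycle, disjoint from $Z$, then no other face path of $J$ from $Z$ to $Z'$ is homotopic to $P$, with ends sliding along $Z$ and $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) or (c) failed, the first edge of $J$ would lie in a disk outside $\cyl$ bounded by arcs in faces and by subpaths of only one of $Q$ and $W$. Then $J$ would not be main. For (b), apply Lemma~\ref{outer}(a) to the arc joining the starting points of the two crossing paths. Their first edges lie on either side of the disk.
\end{proof}

In particular, the two extreme paths of $J$ at a single vertex cannot end at a common vertex of the same cycle.

\begin{lemma}\label{homology}
Colour $Q$ black, $W$ white, and each edge of a bridge black or white. For each outer face, choose either its black edges or its white edges. The sum of the chosen sets is a cycle that is not null-homologous.
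\end{lemma}

\begin{proof}
The black sets sum to $Q$, and changing a choice adds a facial cycle.
\end{proof}

\section{Proof of the main result}

A main bridge is \emph{spread} if, for some division of $Q$, it has feet in all three parts. A main bridge is spread whenever it has at least three feet, counting $u$ and $v$ as one, that do not all lie on one $E_i$.

\subsection{Reduction to a single bridge}

\begin{lemma}\label{spread}
Some main bridge is spread.
\end{lemma}

\begin{proof}
Suppose not. Then no main bridge has a foot at $x_1$ or $x_2$. Indeed, no crossing path starts there, so by Lemma~\ref{extreme}(a) the feet of such a bridge would not lie on one $E_i$. It would then have just one other foot, at which both extreme paths would end.

Apply Lemma~\ref{homology}, with a bridge black exactly when it has no landing. Choose the black edges of crossing faces, the white edges of other faces meeting $Q$, and the empty set for the remaining faces. Up to homotopy, the resulting cycle consists of subpaths of $I_0,I_1,I_2$ and face paths of main bridges with both ends on $Q$. A face path from $I_0$ to $I_2$ covers $x_1$, and one from $I_0$ to $I_1$ covers $x_2$. There is at most one of each kind, so by parity there is one of each or there are none.

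\textbf{Case 1.} A main bridge $J_1$ has a face path from $z_2\in I_2$ to $\ell_1\in I_0$, and a main bridge $J_2$ has one from $\ell_2\in I_0$ to $z_1\in I_1$.

By \eqref{three}, the equalities $z_2=u$, $z_1=v$ and $\ell_1=\ell_2$ do not all hold. As no bridge is spread, $J_1\ne J_2$, and neither has further feet, except that a foot on $e$ may be accompanied by the other end of $e$. One extreme path of $J_1$ at $\ell_1$ covers neither $x_1$ nor $x_2$, so it is crossing. Thus $J_1$ lands in $\rho_0$, and so does $J_2$. Likewise $J_1$ lands in $\rho_2$, unless $z_2=u$ and $J_1$ has a face path from $u$ to $v$. The symmetric statement holds for $J_2$. Only one bridge can have a face path from $u$ to $v$.

By symmetry we may therefore assume that $J_1$ lands in $\rho_2$, and that $z_2\ne u$ or $\ell_1\ne\ell_2$. Divide $Q$ so that $z_1\in Q_0$, $\ell_2\in Q_2$ and $J_1$ has a foot in $Q_1$. Add the interior of $J_1$ to $Q_1$, and put $\rho_2$ in $W_1$. Then $\rho_0$ and the interior of $J_2$ form a set $Y$ contradicting Lemma~\ref{crit}(b).

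\textbf{Case 2.} There are no such paths.

Then main bridges have two non-homotopic face paths from $I_1$ to $I_2$. By \eqref{three} these have no common end, and a face path of this kind with an end on $e$ is homotopic to $e$. So one of them, in a bridge $J$, has ends $a_1\in L_1^\circ$ and $a_2\in L_2^\circ$, and the other, in a bridge $K$, has an end in the interior of the $(a_1,a_2)$-path of $Q$ through $e$. As no bridge is spread, $J\ne K$, and $J$ has only these two feet. Its extreme paths at $a_1$ show that $J$ lands in $\rho_1$.

The bridge $K$ lands in both $\rho_1$ and $\rho_2$. If its feet lie on $E_1$ or $E_2$, this follows from its extreme paths there. Otherwise it has just two feet, and we argue as for $J$. Divide $Q$ so that $a_1\in Q_2$, $a_2\in Q_1$ and $K$ has a foot in $Q_0$. Add the interior of $K$ to $Q_0$, and put $\rho_2$ in $W_0$. Now $\rho_1$ and the interior of $J$ contradict Lemma~\ref{crit}(b).
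\end{proof}

\begin{lemma}\label{unique}
There is only one main bridge.
\end{lemma}

\begin{proof}
Suppose that there are several. Let $J$ be spread, with a corresponding division of $Q$. Lemma~\ref{crit}, with $Y$ containing the interior of $J$, gives the following.
\begin{itemize}
\item[($*$)] If another bridge has a foot in $Q_j$ and a landing $w\notin D_j$, then the landings of $J$ all lie in $D_j$, or all lie in the smallest subpath of $W-D_j$ containing $r_j$ and $w$.
\end{itemize}
Every other main bridge has such a foot and landing for some $j$. They are the ends of a crossing path if it has one. Otherwise its landings lie in no $D_j$, by Lemma~\ref{extreme}(a). Consequently \emph{the landings of any spread bridge lie in one of $D_0,D_1,D_2$}.

Say that those of $J$ lie in $D_i$. Its extreme paths at $D_i$ are crossing, so its landings lie in $\rho_i$ and all its crossing paths have type $i$. Choose $j$ so that $\{i,j\}=\{0,m\}$ with $m\ne0$, and order $\rho_i$ from $r_j$ to $r_k$. Let $w^-$ and $w^+$ be the first and last landings of $J$, and let $f$ be its last edge at $\rho_i$.

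Two crossing faces through one vertex of $\rho_i$ bound a disk with a subpath of $I_i$, by \eqref{three}. Since $J$ is spread, it has no edge in such a disk. In particular $w^-\ne w^+$, and no crossing path of another bridge starts at $w^+$ with an edge before $f$. By ($*$), another bridge with a foot in $Q_j$ lands neither in $\rho_k$ nor in $\rho_i$ before $w^+$. One with a foot in $Q_k$ lands neither in $\rho_j$ nor in $\rho_i$ after $w^-$.

The number of crossing paths of type $i$ that start after $f$ is odd: the face just after $f$ contributes one, and every other face contributes zero or two. Some bridge $K\ne J$ has an odd number of them. They end in $Q_j$, so all crossing paths of $K$ of type $i$ start after $f$, and $K$ has none of type $k$. Counting ends of face paths on $W$ shows that every bridge has an even number of crossing paths. Thus $K$ also has an odd number of type $j$, and these end in $Q_i$.

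Since $K$ lands in both $\rho_i$ and $\rho_j$, it is not spread. So its only feet are a vertex $\ell\in I_0\cap Q_m$, a vertex $z\in I_m\cap Q_0$, and possibly the other end of $e$ if $z$ lies on $e$. By parity at $\ell$, some face path of $K$ joins $\ell$ to another foot $z'$. It does not cover $x_k$, for then it would cover $Q_k$, where $J$ has a foot. Hence it covers $x_m$, and $z'$ is the end of $e$ on $L_k$.

It follows that all feet of $J$ lie on $L_0\cup E_m$, that $J$ has a foot in $I_0$, and that no face path of $J$ covers $x_m$. Take the extreme path of $J$ at $L_0\cup L_m$ nearest to $x_m$. It ends neither on that path nor at $z'$, so it is crossing of type $0$. Take also the extreme path of $J$ at $E_m$ nearest to $z'$. It cannot end on $L_0$: if it starts at $z'$ it would cover $x_m$, and otherwise it is also extreme at $L_0\cup L_m$. So it is crossing of a type other than $0$. Thus $J$ has crossing paths of two types, a contradiction.
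\end{proof}

\subsection{Splitting the bridge}

Let $T$ be the interior of the unique main bridge. We speak of feet, landings and face paths of $T$. By Lemma~\ref{extreme}(b), none of the extreme paths of $T$ used below is crossing. In particular, the landings of $T$ lie in no $D_i$, and there are at least three of them. Since the bridge is spread, it also has at least three feet.

A \emph{plan} specifies two disjoint subpaths of $Q$ and two of $W$, such that contractions inside $\cyl$ make each of the former adjacent to each of the latter. The four remaining subpaths, possibly empty, are the \emph{gaps}. Each gap has a \emph{terminal}. This is the gap itself if $T$ has a neighbour in it. Otherwise it is an \emph{ear}: the interior of a specified face path of $T$ joining the two chosen subpaths of that cycle. The terminals for $Q$ are \emph{sources}, and those for $W$ are \emph{sinks}. A subgraph of $T$ \emph{reaches} a gap if it has a neighbour there, and reaches an ear if it contains it.

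\begin{lemma}\label{split}
For any plan, $T$ has no disjoint connected subgraphs $t,t'$ such that $t$ reaches one source and one sink, and $t'$ reaches the other two terminals.
\end{lemma}

\begin{proof}
Otherwise, enlarge $t$ and $t'$ to a partition of $T$, so that they are adjacent. Let $C$ be $Q$ or $W$, with chosen subpaths $Z,Z'$. To obtain $K_6$, it suffices to distribute the gaps of $C$ so that $Z,Z',t,t'$ become pairwise adjacent.

If $t$, say, contains an ear for $C$, add its gap to $Z$. Add the other gap to $t'$, unless its terminal is also an ear. If there are no ears for $C$, then $t$ and $t'$ have neighbours $a$ and $a'$ in the two gaps, and one of them, say $t$, has a third neighbour $a''$ on $C$. Add $a'$ to $t'$. Cut the path $C-a'$ at the edge that leads from $a$ towards $a''$, and use the two pieces as $Z$ and $Z'$.
\end{proof}

We use two plans. Their terminals on $Q$ are as follows.

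\medskip\noindent\textbf{Plan A.} Choose $X=e$ and $L_0$ on $Q$, and $r_1$ and $r_2$ on $W$. Suppose that $T$ has no foot in $L_2^\circ$. Its extreme path at $E_1$ nearest to $u$ then ends on $L_0$. This path starts at $u$, as otherwise it would be extreme at $L_0\cup L_1$. So it covers $L_2^\circ$, and it provides the ear. The gap $L_1^\circ$ is treated symmetrically. By \eqref{three}, the two ears are disjoint if both are present.

\medskip\noindent\textbf{Plan B.} Choose $x_1$ and $x_2$ on $Q$, and $r_0$ and $D_0$ on $W$. Suppose that $T$ has no foot in $L_0^\circ$. Its extreme path $S_0$ at $E_1$ nearest to $x_2$ joins some $\ell_1\in L_1-v$ to some $\ell_2\in L_2-u$. Extend $x_2$ along $L_1$ to $\ell_1$, extend $x_1$ along $L_2$ to $\ell_2$, and use $S_0^\circ$ as the ear for $L_0^\circ$. By \eqref{three} and Lemma~\ref{extreme}(c), $S_0$ is the only face path of $T$ from $\ell_1$ to $L_2$. Hence $T$ has a foot in the other gap, since otherwise its second extreme path at $\ell_1$ would be another such path.

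\medskip
The landings of $T$ determine which plan we use.
\begin{enumerate}
\item $T$ lands in $\rho_0$. Use Plan A.
\item $T$ has a face path $S$ from $r_1$ to $r_2$. Use Plan A with the ear $S^\circ$ for $\rho_0$.
\item Neither of these holds, and $T$ lands in both $\rho_1$ and $\rho_2$. Use Plan B.
\end{enumerate}
In the remaining cases we may assume by symmetry that all landings lie in $D_1\cup r_1$. (We no longer need (R2), and the lemmas above are symmetric.) Order $D_1$ from $r_2$ to $r_0$. Let $S$ and $S'$ be the first and last extreme paths of $T$ at $D_1$, starting at $w$ and $w'$. Both end in $r_1$. We have $w\in\rho_1$, because Case~2 fails and the landings do not lie in $D_2$. By Lemma~\ref{extreme}(c), $w'\ne w$.
\begin{enumerate}
\item[4.] $T$ has a foot in $L_2^\circ$. Use Plan A, with $r_2$ extended to $w$ and the ear $S^\circ$ for $\rho_0$.
\item[5.] $T$ has no foot in $L_2^\circ$. Use Plan B, with $r_0$ extended to $w'$ if $w'\in\rho_1$, and the ear $S'^\circ$ for $\rho_2$.
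\end{enumerate}

Cases 2 and 4 need one adjustment. Let $M$ be the face of $S$. If an outer face at $v$ meets $M$, then by \eqref{three} the end of $S$ in $r_1$ lies on no inner face at $v$. In that event we move $v$ from $X$ into the adjoining gap, as Lemma~\ref{cylinder}(c) allows, and we do not require $v\in Q_0$ when applying Lemma~\ref{crit}. The enlarged gap contains a foot, so it needs no ear. In Case~2 we treat $u$ in the same way. At most one of the two vertices moves. After this adjustment, $S$ meets no source ear, and in Case~4 no outer face joins $w$ to $X$.

The attachments of $T$ outside the gaps lie in the following \emph{cells}:
\begin{center}
\begin{tabular}{lll}
Case & cells on $Q$ & cells on $W$\\ \hline
1, 2 & $X,\ L_0$ & $r_1,\ r_2$\\
4 & $X,\ L_0$ & $r_1,\ w$\\
3 & $x_1,\ x_2$, \ or \ $L_2[\ell_2,x_1],\ \ell_1$ & $r_0,\ r_1,\ r_2$\\
5 & $x_1,\ x_2$, \ or \ $x_1,\ \ell_1$ & $r_1$, and $r_0$ or $w'$
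\end{tabular}
\end{center}
Each cell is a vertex, the edge $e$, or a subpath of some $F_i$. By Lemmas~\ref{outer}(a) and~\ref{extreme}(c), the only face paths of $T$ joining two cells on the same cycle are those of the ears. By Lemma~\ref{outer}(b), no outer face joins a cell on $Q$ to a cell on $W$, except possibly $\ell_1$ to $w'$ in Case~5.

Contract each terminal and apply Menger's theorem. By Lemma~\ref{split}, there is a set $c$ such that no component of $T-c$ reaches both a source and a sink. Here $c$ is an ear or a vertex of $T$ outside the ears. It cannot be a gap, because $T$ is connected. The only ears that can meet are $S_0^\circ$ and $S'^\circ$ in Case~5. If they do, we take their union as $c$, and the same conclusion follows directly from Lemma~\ref{split}.

Colour the components of $T-c$, with their incident edges, black if they reach a source and white if they reach a sink. Colour the other components black in Plan A and white in Plan B. Source ears, bridges without landings and edges from $c$ to $Q$ are black. All remaining edges of bridges are white. Call a vertex \emph{mixed} if it is incident with both colours. Every mixed vertex lies in $c$ or in a cell. Let $c^*$ be the union of $c$ and the cells at the ends of any ears in $c$.

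Apply Lemma~\ref{homology}. In a face that meets $c$, reroute each chosen path through the interior of the face, via a vertex of $c$. In a face that misses $c$, choose the white edges if the colour changes only on $Q$, and the black edges if it changes only on $W$. Each path chosen in this way has both ends in one cell, and is homotopic into that cell. Decomposing the resulting cycle gives the following.
\begin{itemize}
\item[($**$)] There is a non-contractible closed curve $\Gamma$ that visits $c^*$ and each remaining cell at most once, and otherwise consists of arcs in outer faces. Each arc joins a mixed vertex to $c$, or, in Case~5, joins mixed vertices $\ell_1$ and $w'$.
\end{itemize}
We now rule out each possibility for $c$.

\medskip\noindent\textbf{$c$ is a vertex outside the ears.} Then $\Gamma$ is a closed chain of length at most three, contrary to \eqref{three}.

\medskip\noindent\textbf{$c$ is a source ear of Plan A.} Say that it belongs to $L_2^\circ$, and let $N$ be its face. If $\Gamma$ has one arc, or visits a cell on $W$ that is a single vertex, then it has length at most three. By \eqref{three}, no outer face joins $c$ to a vertex of $r_2\cap F_2$. Nor does an outer face join $c$ to a vertex of $r_1\cap F_1$. To see this, note that $N,F_0,F_1$ are the faces of a return chain, so $N$ and $F_1$ are disjoint. Such a face, $F_0$, and the two faces at $e$ would be links between them contradicting Lemma~\ref{links}.

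\medskip\noindent\textbf{$c$ contains $S_0^\circ$.} Suppose that a black component $K$ lands on the cell $r_0$ or $w'$. Put $K$ and the source gap in $Q_0$, and that cell in $W_0$. Then $T-K$, together with the sink gap in $\rho_1$, contradicts Lemma~\ref{crit}(b). So that cell has no mixed vertex.

The face of $S_0$ meets $L_1$ and $L_2$. By \eqref{three}, no outer face joins $S_0$ to a vertex of $r_i\cap F_i$ for $i=1,2$. In particular, if $S_0$ meets $S'$, then $r_1$ is a single vertex, and all mixed vertices lie on the faces of $S_0$ and $S'$. In every case $\Gamma$ has length at most three.

\medskip\noindent\textbf{$c=S'^\circ$.} The cells on $Q$ are single vertices, so again $\Gamma$ has length at most three.

\medskip\noindent\textbf{$c=S^\circ$.} We are in Case~2 or~4. Let $U$ be the sink gap, which contains $r_0$. Unless stated otherwise, we take $W_0=U$. By \eqref{three}, $\Gamma$ visits a cell on $Q$, so some white component $J$ of $T-c$ has a foot. If $J$ has a foot in $X$, add $J$ to $W_0$. For a suitable division of $Q$, the set $T-J$ is adjacent to $Q_0$ and $Q_1$ through the two sources, and it contradicts Lemma~\ref{crit}(a). So all feet of $J$ lie on $L_0$.

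Consider the face just before the first edge of $J$ at $L_0$, and the face just after the last. Follow each from $L_0$ through $J$. Neither returns to $Q$, as in Lemma~\ref{extreme}(a). Neither arrives at $W$, since $T$ has no landing in $\rho_0$. So both arrive at $S^\circ$. These faces are disjoint. Otherwise, by \eqref{three}, they would bound a disk containing $J$ together with subpaths of $L_0$ and $S^\circ$, whereas $J$ has a landing. Thus $J$ has feet $\ell<\ell'$ on $L_0$, ordered from $x_1$, and neighbours $s<s'$ on $S^\circ$, ordered from $r_1$.

For $i=1,2$, the source belonging to $L_i$ is joined to a vertex $\sigma_i\in S^\circ$ by a black component $K_i$ that reaches it, or by an edge, in which case we put $K_i=\emptyset$. Divide $L_0$ so that $\ell\in Q_1$ and $\ell'\in Q_2$. An ear for $L_2^\circ$ then ends in $Q_1$, and an ear for $L_1^\circ$ ends in $Q_2$. We apply Lemma~\ref{crit}(a) three times.

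First, suppose that $\sigma_2<s'$. Put $K_2$ and its gap in $Q_1$, and add $S^\circ$ up to $\sigma_2$ to $W_1$. Then $J$ and the rest of $S^\circ$ form a forbidden set $Y$. Hence $\sigma_2\ge s'$, and symmetrically $\sigma_1\le s$.

Second, suppose that $U$ is joined to a vertex $\sigma\in S^\circ$ by an edge, or by a component $J'\ne J$ of $T-c$. Say $\sigma>s$; the case $\sigma<s'$ is symmetric. Add $J$ to $Q_1$, add $S^\circ$ up to $s$ to $W_1$, and put the gap of $L_2$ in $Q_0$. The rest of $S^\circ$, with $K_2$ and $J'$ if present, is adjacent to $Q_1,Q_0,W_0,W_1,W_2$, which is forbidden.

Third, suppose that $J$ lands outside $r_0$, say in $r_2\cup\rho_1$; the case $r_1\cup\rho_2$ is symmetric. Take $W_2=r_2\cup\rho_1$ and add $J$ to $Q_2$. Put the gap of $L_2$ in $Q_1$ and that of $L_1$ in $Q_0$. Then $T-J$ is adjacent to $Q_0,Q_1,Q_2,W_1,W_2$, which is again forbidden.

So every edge from $T$ to $U$ comes from $J$, and $J$ lands only in $r_0$. If $r_0$ were a single vertex, the faces on either side of the edges of $J$ there would both meet $S^\circ$. With $M$ they would bound a disk containing $J$, although $J$ has feet. Hence $r_0\subseteq F_0$.

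The face $M$ misses $Q$ by Lemma~\ref{outer}(b). It also misses $r_0$ by Lemma~\ref{outer}(a), since it lies just before the first edge of $T$ at $D_1$. Thus $M$ and $F_0$ are disjoint. Let $\lambda_0$ be an inner face at $y_2$ containing the end of $S$ in $r_1$. Let $\lambda_1$ be an inner face at $y_1$ containing the other end of $S$. Let $\lambda_2$ be one of the outer faces from $L_0$ to $S^\circ$ found above. All three are links between $F_0$ and $M$.

Traverse the closed curve $\lambda_0\cup\lambda_1$ so that it passes through $F_0$ from $y_1$ to $y_2$. It has $L_0$ on its left. It has $S$ on its right, because $M$ lies just before the first edge of $S$ at $D_1$. Therefore $\lambda_0\cup\lambda_2$ crosses it an odd number of times.

Finally, the last extreme path of $T$ at $D_1$ starts in $r_0$, enters $J$ and ends in $r_1$. Since $J$ does not land in $r_1$, this path meets $S^\circ$. Its face is therefore a link between $F_0$ and $M$. By Lemma~\ref{outer}(a) for $D_2$ and by \eqref{three}, this link is homotopic to $\lambda_0$. It differs from $\lambda_0$ because it is an outer face. This contradicts Lemma~\ref{links}, and Theorem~\ref{main} follows. \qed

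\end{document}
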